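\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Li}{{\rm Li}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\title{Stationary Trajectories, Polylogarithm Identities and the Thermodynamics of Large-$N$ Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize all stationary trajectories of large-$N$ vector models with polynomial interactions on $S^1\times\RR^{D-1}$, for every odd $D\geq3$. These are the curves of solutions to the gap equations along which some mass varies. A curve of masses occurs in such a model if and only if it obeys the real form of Zagier's criterion for functional equations of the $D$-th polylogarithm. As an explicit example, we construct a stable, scale-invariant theory of three scalar multiplets in $D=3$ whose vacua on a twisted circle form a line. The line joins the free theory to a pair of critical $O(N)$ models on circles of lengths $L$ and $2L$, and so accounts for the ratio $4/5$ of their free-energy densities. The criterion also implies a sum rule whose terms all have one sign when bosons are periodic and fermions are antiperiodic. Stationary trajectories are therefore impossible in thermal equilibrium, and each of these models has only finitely many thermal mass spectra.
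\end{abstract}

\section{Introduction}

The free-energy density is one of the few observables of a strongly coupled conformal field theory (CFT) in $D>2$ that can sometimes be found exactly. It has long served as a test of holography, and more recently of the thermal bootstrap \cite{GLS}. The exact values are often simple fractions of the free-field ones. The fraction is $3/4$ for ${\cal N}=4$ SYM$_4$ \cite{GKP}, and Sachdev found $4/5$ for the three-dimensional $O(N)$ vector model at large $N$ \cite{Sachdev}.

Petkou and Siopsis \cite{PS} proposed to understand such fractions through stationary trajectories, along which the field content changes while the free-energy does not. They assigned masses depending on a parameter $t$ to nine bosonic and two fermionic multiplets, and added a cubic polynomial which makes the free-energy independent of $t$. One end of their curve describes $N$ free scalars, and an interior point gives $5/4$ times the free-energy of the $O(N)$ model. Their argument leaves three questions open. The interaction is not specified, so it is not known whether the curve consists of vacua of a field theory. The fermions are periodic, and it is not known whether this can be avoided. Finally, there is only one example.

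Later work has shown that $4/5$ and related fractions are universal in large classes of models \cite{Rom,DR}, has expressed thermal one-point functions in odd dimensions through single-valued polylogarithms \cite{Petkou}, and has produced $1/N$ corrections \cite{DPW}. Large-$N$ flat directions are known at zero temperature \cite{BMB,RSB}, and also at finite temperature in models of thermal order \cite{Chai,KP,SY}. Along the thermal ones the condensates vary while the masses of the large multiplets stay fixed. To our knowledge, there has been no general result on flat directions along which these masses change.

Here we answer the three questions, at leading order in $1/N$. First, we give a local and stable theory with three scalar multiplets whose global minima on a twisted circle are exactly the points of a stationary trajectory. Second, we find a necessary and sufficient condition for a curve of masses to be a stationary trajectory of a polynomial vector model, in any odd $D\geq3$. Third, we show that this condition cannot be met with thermal boundary conditions, whatever the field content and the interactions.

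The paper is arranged as follows. Section~\ref{sec2} sets up the gap equations and defines stationary trajectories. Section~\ref{sec3} recalls the $O(N)$ vector model and introduces the three-multiplet theory. The main results are derived in Section~\ref{sec4}, and Section~\ref{sec5} contains our conclusions. The necessity of the criterion is proved in the Appendix.

\section{General Remarks on the Gap Equations}
\label{sec2}

Take a Euclidean theory on $S^1\times\RR^{D-1}$, where $D=2k+1\geq3$ and the circle has length $L$. It contains finitely many multiplets of scalars $\vec\phi_i$ and fermions $\psi_i$, each with a number of components proportional to $N$, and possibly finitely many singlet scalars. We call it a {\em polynomial vector model} if its interaction is a polynomial in the singlets and in the bilinears $\vec\phi_i^{\,2}$, $\bar\psi_i\psi_i$, with the usual large-$N$ scaling of the couplings. Polynomial constraints are allowed, and scale invariance is not required.

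Introducing an auxiliary field and a Lagrange multiplier for each bilinear makes the action quadratic in the multiplets \cite{MZJ}. Let $\sigma=(\sigma_1,\sigma_2,\dots)$ collect all singlets, auxiliary fields and multipliers. For constant $\sigma$, the leading free-energy density is
\begin{equation}
\label{C}
{\cal F}=-\frac{N\,\Gamma(D/2)}{\pi^{D/2}L^D}\,C\,,\qquad
C(\sigma)=\sum_i\nu_i f_{\eps_i}(m_i)-W(\sigma)\,,\qquad m_i^2=Q_i(\sigma)
\end{equation}
where $W$ and $Q_i$ are polynomials. From now on we set $L=1$. The number $\nu_iN$ counts the one-particle states of the $i$-th multiplet at given momentum, with a minus sign for fermions. The sign $\eps_i$ is $+1$ for periodic and $-1$ for antiperiodic fields. Thermal equilibrium thus corresponds to
\begin{equation}
\label{thermal}
\nu_i\eps_i>0\quad\mbox{for all }i
\end{equation}
For other choices we regard the circle as a spatial one, and ${\cal F}$ is a Casimir energy density.

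In dimensional regularization the one-loop determinant gives
\begin{equation}
\label{fint}
f_\eps(m)=\gamma\, m^D-\int_m^\infty\kappa(\omega,m)\,\rmd\ell_\eps(\omega)\,,\qquad
\kappa(\omega,m)=\frac{(\omega^2-m^2)^k}{(2k)!}
\end{equation}
with $\ell_\eps(\omega)=-\ln(1-\eps e^{-\omega})$ and $\gamma=\Gamma(-D/2)/[2^{D+1}\Gamma(D/2)]$. Expanding $\kappa$ in powers of $\omega-m$, we obtain the familiar polylogarithmic form
\begin{equation}
\label{fLi}
f_\eps(m)=\gamma\, m^D+\sum_{j=0}^k c_j\,m^j\,\Li_{D-j}(z)\,,\qquad
z=\eps e^{-m}\,,\qquad c_j=2^j\binom kj\frac{(2k-j)!}{(2k)!}
\end{equation}
Note that $c_0=1$, so that $N$ massless free scalars have $C=\zeta(D)$. We shall write $z_i=\eps_ie^{-m_i}$ and $\ell_i=\ell_{\eps_i}(m_i)=\Li_1(z_i)$.

The homogeneous saddle points solve the gap equations
\begin{equation}
\label{gap}
\frac{\partial C}{\partial\sigma_r}=0\quad\mbox{for all }r
\end{equation}
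A {\em stationary trajectory} is a real-analytic curve $\sigma(t)$ of solutions to Eq.~(\ref{gap}), with $m_i^2\geq0$, along which at least one mass is not constant. The couplings and $L$ are held fixed. By passing to a subinterval we may assume that the varying masses are positive.

The free-energy is constant on such a curve, which is the property verified in \cite{PS}. That property alone is a weak one, since any function of two variables is constant on its level curves. Eq.~(\ref{gap}) also demands stationarity in the transverse directions.

\section{Critical Bosonic Theories in $D=3$}
\label{sec3}

In three dimensions Eq.~(\ref{fLi}) reads
\begin{equation}
f_\eps(m)=\Li_3(z)+m\,\Li_2(z)+\frac{m^3}{6}\,,\qquad f_\eps'(m)=-m\,U_\eps(m)
\end{equation}
where $U_\eps=\ell_\eps-m/2$, that is,
\begin{equation}
U_+(m)=-\ln\Big(2\sinh\frac m2\Big)\,,\qquad U_-(m)=-\ln\Big(2\cosh\frac m2\Big)
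\end{equation}
A multiplet of $N$ scalars has the renormalized condensate $\langle\vec\phi^{\,2}\rangle=NU_\eps/2\pi$. Both $U_\pm$ decrease from $+\infty$ to $-\infty$ as functions of $m^2$. The allowed ranges are $m^2>0$ for $U_+$ and $m^2>-\pi^2$ for $U_-$, the function $f_-$ being even and analytic at $m=0$. We shall also meet the single-valued trilogarithm
\begin{equation}
\label{L3}
{\cal L}_3(z)=\Li_3(z)+m\,\Li_2(z)+\frac{m^2}{3}\,\ell_\eps(m)=f_\eps(m)+\frac{m^2}{3}\,U_\eps(m)
\end{equation}
for which ${\cal L}_3(0)=0$ and ${\cal L}_3(1)=\zeta(3)$.

\subsection{The $O(N)$ Vector Model}

At the critical point a multiplier sets the renormalized $\vec\phi^{\,2}$ to zero. For periodic fields the gap equation is $U_+(m_*)=0$, and hence \cite{Sachdev}
\begin{equation}
m_*=2\ln\tau\,,\qquad \tau=\frac{1+\sqrt5}{2}\,,\qquad C_*=f_+(m_*)
\end{equation}
We shall not assume the value of $C_*$.

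A periodic and an antiperiodic field of equal mass together have the modes of one periodic field on a circle twice as long. Accordingly,
\begin{equation}
\label{double}
f_+(m)+f_-(m)=\frac14\,f_+(2m)
\end{equation}
which is the duplication formula $\Li_n(x)+\Li_n(-x)=2^{1-n}\Li_n(x^2)$.

\subsection{The $O(N)^3$ Model with a Sextic Coupling}

Now take three multiplets of $N$ scalars, with the Lagrangian density
\begin{equation}
\label{model}
\frac12\sum_{i=1}^3\left[(\partial\vec\phi_i)^2+\lambda\,\vec\phi_i^{\,2}\right]
-\frac{8\pi^2g}{3N^2}\;\vec\phi_1^{\,2}\,\vec\phi_2^{\,2}\,\vec\phi_3^{\,2}
\end{equation}
where $\lambda$ is a multiplier. This is the critical $O(3N)$ model with a sextic deformation, which is marginal at large $N$.

We first check its stability on $\RR^3$. Let $\rho_i=\langle\vec\phi_i^{\,2}\rangle/N$, so that $\rho_1+\rho_2+\rho_3=0$. A negative $\rho_i$ requires the mass $m_i=-4\pi\rho_i$, and costs the energy density $Nm_i^3/24\pi$. A positive $\rho_i$ is supplied by an expectation value of a massless field at no cost. The effective potential is therefore
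\begin{equation}
{\cal E}=\frac{8\pi^2N}{3}\Big[\sum_{\rho_i<0}|\rho_i|^3-g\,\rho_1\rho_2\rho_3\Big]
\end{equation}
Up to permutations, $\rho=(p,q,-p-q)$ or $\rho=(-p,-q,p+q)$ with $p,q\geq0$. The bracket equals, respectively,
\begin{equation}
(p+q)\left[(p+q)^2+g\,pq\right]\,,\qquad (p+q)\left[(p-q)^2+(1-g)\,pq\right]
\end{equation}
Thus ${\cal E}\geq0$ precisely when $-4\leq g\leq1$. We choose $g=1$, where the potential has flat directions of the Bardeen--Moshe--Bander type \cite{BMB}.

\section{Stationary trajectories and polylogarithm identities}
\label{sec4}

\subsection{A line of vacua and the ratio $4/5$}

Put the model (\ref{model}) with $g=1$ on the circle, with $\vec\phi_1,\vec\phi_2$ periodic and $\vec\phi_3$ antiperiodic. In terms of $u_i=2\pi\rho_i$, Eq.~(\ref{C}) becomes
\begin{equation}
\label{C3}
C=\sum_{i=1}^3\Big[f_{\eps_i}(m_i)+\frac12(m_i^2-\lambda)u_i\Big]+\frac23\,u_1u_2u_3
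\end{equation}
The gap equations are
\begin{equation}
\label{gap3}
u_i=U_{\eps_i}(m_i)\,,\qquad u_1+u_2+u_3=0\,,\qquad m_1^2=\lambda-\frac43\,u_2u_3\quad\mbox{and cyclic}
\end{equation}
The first of these determines $m_i^2$ uniquely for any real $u_i$. Substituting it in Eq.~(\ref{C3}) gives a function $C(u)$ on the plane $\sum_iu_i=0$. Up to a negative factor, $C(u)$ is the effective potential for the condensates, so the vacua are its maxima.

We parametrize the whole plane by two real numbers $a,b$,
\begin{equation}
u_1=b-\frac a2\,,\qquad u_2=a-\frac b2\,,\qquad u_3=-\frac{a+b}{2}
\end{equation}
and define $\mu_1=a$, $\mu_2=b$, $\mu_3=a-b$. Since $\mu_1^2=\frac49(u_2-u_3)^2$ and cyclically, we have
\begin{equation}
\mu_1^2+\frac43\,u_2u_3=\frac29\,(u_1^2+u_2^2+u_3^2)\quad\mbox{and cyclic}
\end{equation}
The right-hand side is the same for all three indices, and $\sum_i\rmd u_i=0$. Hence
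\begin{equation}
\label{dC}
\rmd C=\frac12\sum_{i=1}^3\Delta_i\,\rmd u_i\,,\qquad \Delta_i=m_i^2-\mu_i^2
\end{equation}
As $U_\pm$ decrease with $m^2$, the sign of $\Delta_i$ is that of $e^{-u_i}-e^{-U_{\eps_i}(|\mu_i|)}$. With $x_1=e^{-a}$ and $x_2=e^{-b}$, the signs of $\Delta_1,\Delta_2,\Delta_3$ are therefore those of
\begin{equation}
\label{signs}
x_2-|1-x_1|\,,\qquad x_1-|1-x_2|\,,\qquad 1-x_1-x_2
\end{equation}
All three vanish on the curve $x_1+x_2=1$. We have thus found the stationary trajectory
\begin{equation}
\label{traj}
m_1=-\ln t\,,\qquad m_2=-\ln(1-t)\,,\qquad m_3=|m_1-m_2|\,,\qquad 0<t<1
\end{equation}
which solves all of Eqs.~(\ref{gap3}), with $\lambda=\frac29\sum_iu_i^2$.

To find its free-energy, note that Eqs.~(\ref{gap3}) imply $\sum_im_i^2u_i=-4u_1u_2u_3$. By Eq.~(\ref{L3}), we then have for $t\leq1/2$
\begin{equation}
\label{landen}
C={\cal L}_3(t)+{\cal L}_3(1-t)+{\cal L}_3\Big(\frac{-t}{1-t}\Big)
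\end{equation}
This is constant by Eq.~(\ref{dC}). As $t\to0$, the fields $\vec\phi_1$ and $\vec\phi_3$ become infinitely heavy and $\vec\phi_2$ becomes massless. We are left with $N$ free scalars, and $C=\zeta(3)$.

Next, we show that $C$ is smaller everywhere else. We use two families of paths, along which Eq.~(\ref{dC}) gives
\begin{align}
(a+s,\,b+s):&\qquad \frac{\rmd C}{\rmd s}=\frac14(\Delta_1+\Delta_2-2\Delta_3)\label{path1}\\
(a+2s,\,b+s):&\qquad \frac{\rmd C}{\rmd s}=\frac34(\Delta_2-\Delta_3)\label{path2}
\end{align}
There are three cases.
\begin{enumerate}
\item If $x_1+x_2<1$, then $\Delta_1,\Delta_2<0<\Delta_3$. Decreasing $s$ in Eq.~(\ref{path1}) raises $C$ until the curve is reached.
\item If $x_1+x_2>1$ and $|x_1-x_2|\leq1$, then $\Delta_1,\Delta_2\geq0>\Delta_3$. Increasing $s$ in Eq.~(\ref{path1}) preserves these inequalities and raises $C$ until the curve is reached.
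\item If $x_1-x_2>1$, then $\Delta_2>0>\Delta_3$. Increasing $s$ in Eq.~(\ref{path2}) raises $C$ until $x_1-x_2=1$, which is covered by the second case. The region $x_2-x_1>1$ follows by symmetry.
\end{enumerate}
We conclude that {\em $C(u)\leq\zeta(3)$, with equality exactly on the trajectory (\ref{traj})}. The trajectory is the full set of homogeneous vacua.

Now consider the point where $u_1=0$. Here $a=2b$, so that $t=\tau^{-2}$ and
\begin{equation}
m_1=m_*\,,\qquad m_2=m_3=\frac{m_*}{2}\,,\qquad u_2+u_3=0
\end{equation}
The sextic term in Eq.~(\ref{C3}) vanishes. The field $\vec\phi_1$ sits at the saddle point of the critical $O(N)$ model on the original circle. The field $\vec\phi_2+\vec\phi_3$ sits at the saddle point of the same model on the circle of length $2L$. By Eq.~(\ref{double}),
\begin{equation}
\zeta(3)=f_+(m_*)+\frac14\,f_+(m_*)\,,\qquad\mbox{so that}\qquad C_*=\frac45\,\zeta(3)
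\end{equation}
The ratio $4/5$ thus expresses the degeneracy of the vacua of one local theory.

The constancy of Eq.~(\ref{landen}) is Landen's identity \cite{Lewin}, and the curve of masses is the one found in \cite{PS}. Indeed, their ninth boson and their periodic fermions combine into $\vec\phi_3$ through Eq.~(\ref{double}). The Lagrangian, the gap equations and the global stability are what we have added.

\subsection{The general criterion}

We return to arbitrary odd $D\geq3$. Multiplets of constant mass will play no role, and all sums below run over the remaining ones. Our main result is the following.

\medskip
{\em Fix $\nu_i$, $\eps_i$ and non-constant real-analytic functions $m_i(t)>0$. They are the varying masses along a stationary trajectory of some polynomial vector model if and only if}
\begin{equation}
\label{crit}
\sum_i\nu_i\,m_i(t_1)\cdots m_i(t_{D-2})\Big[m_i(t_{D-1})\,\ell_i(t_D)-m_i(t_D)\,\ell_i(t_{D-1})\Big]=0
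\end{equation}
{\em for all $t_1,\dots,t_D$.}
\medskip

The interactions do not appear in Eq.~(\ref{crit}), and the $z_i(t)$ are not assumed to be algebraic. Necessity is proved in the Appendix. We prove sufficiency by constructing the model.

Let $S$ be the real vector space spanned by the vectors $\sigma(t)=(m_i(t),\ell_i(t))_i$. Its coordinates will be the singlet fields, and we denote by $\hat m_i,\hat\ell_i$ the components, regarded as linear functions on $S$. We give the $i$-th multiplet the mass $\hat m_i(\sigma)$, through a term $\hat m_i^2\vec\phi_i^{\,2}/2$ or $\hat m_i\bar\psi_i\psi_i$. By multilinearity, Eq.~(\ref{crit}) implies
\begin{equation}
\label{critS}
\sum_i\nu_i\,\hat m_i(\sigma^{(1)})\cdots\hat m_i(\sigma^{(D-2)})\;\rmd\hat m_i\wedge\rmd\hat\ell_i=0
\end{equation}
for arbitrary points $\sigma^{(j)}\in S$. Since $\partial_\omega\kappa$ is homogeneous of degree $D-2$, the right-hand side of
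\begin{equation}
\label{H}
\rmd_{\sigma'}H(\sigma',\sigma)=\sum_i\nu_i\,\kappa\big(\hat m_i(\sigma'),\hat m_i(\sigma)\big)\,\rmd\hat\ell_i(\sigma')
\end{equation}
is a closed one-form in $\sigma'$. It therefore defines a polynomial $H$, which we normalize by $H(\sigma(t_0),\sigma)=0$ for some $t_0$. Next, Eq.~(\ref{fint}) can be written as
\begin{equation}
f_{\eps_i}(m)=q_i(m)+\int_{m_i(t_0)}^m\kappa(\omega,m)\,\rmd\ell_{\eps_i}(\omega)
\end{equation}
with a polynomial $q_i$. We choose the potential
\begin{equation}
W(\sigma)=H(\sigma,\sigma)+\sum_i\nu_i\,q_i(\hat m_i(\sigma))
\end{equation}
Integrating Eq.~(\ref{H}) along the curve from $t_0$ to $t$, we obtain, for $\sigma$ near $\sigma(t)$,
\begin{equation}
C(\sigma)=\sum_i\nu_i\int_{m_i(t)}^{\hat m_i(\sigma)}\kappa\big(\omega,\hat m_i(\sigma)\big)\,\rmd\ell_{\eps_i}(\omega)-\Big[H(\sigma,\sigma)-H(\sigma(t),\sigma)\Big]
\end{equation}
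The kernel $\kappa$ vanishes when its arguments coincide, so both terms are $O(|\sigma-\sigma(t)|^2)$. Hence $\sigma(t)$ solves the gap equations for every $t$, {\it q.e.d.}

In $D=3$ the model can be chosen scale invariant. Set $\hat u_i=\hat\ell_i-\hat m_i/2$. Eq.~(\ref{critS}) gives $\sum_i\nu_i\hat m_i^2\,\rmd\hat u_i=\sum_i\nu_i\hat m_i\hat u_i\,\rmd\hat m_i$, so that
\begin{equation}
W=-\frac13\sum_i\nu_i\,\hat m_i^2\hat u_i\quad\mbox{yields}\quad
\rmd C=\sum_i\nu_i\,\hat m_i\big[\hat u_i-U_{\eps_i}(\hat m_i)\big]\rmd\hat m_i
\end{equation}
This vanishes on the curve, where $C=\sum_i\nu_i{\cal L}_3(z_i)$. Every three-dimensional stationary trajectory is thus a functional equation of the trilogarithm.

Eq.~(\ref{crit}) is the real form of Zagier's criterion \cite{Zagier}. That criterion states that, for rational functions $z_i$, a sum $\sum_i\nu_i{\cal L}_D(z_i)$ of single-valued $D$-logarithms is constant if
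\begin{equation}
\label{zagier}
\sum_i\nu_i\;z_i^{\otimes(D-2)}\otimes\big(z_i\wedge(1-z_i)\big)=0
\end{equation}
where the tensor products are taken in the multiplicative group of functions. For real $z_i(t)$, applying $h\mapsto-\ln|h(t_j)|$ to the $j$-th factor turns Eq.~(\ref{zagier}) into Eq.~(\ref{crit}). For odd $D$ each term is unchanged by $z_i\to1/z_i$, so we may arrange $|z_i|<1$ on a subinterval. The sign of $\nu_i$ then fixes the statistics of a multiplet, and the sign of $z_i$ fixes its boundary condition. In this way, Kummer's equation for $\Li_5$ \cite{Lewin} and Gangl's equation for $\Li_7$ \cite{Gangl}, restricted to generic real lines, give stationary trajectories in $D=5$ and $D=7$.

The criterion also shows that the model (\ref{model}) has the smallest possible number of multiplets. The functions $m_i(t)$ and $\ell_i(t)$ are linearly independent, so a single term of Eq.~(\ref{crit}) cannot vanish. Two terms cancel only if $m_2=c\,m_1$ with $c>0$ and
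\begin{equation}
\nu_1\,\ell_{\eps_1}(m)+\nu_2\,c^{D-1}\ell_{\eps_2}(cm)\propto m
\end{equation}
This extends to all $m>0$ by analyticity. Expanding at large $m$ gives $c=1$, $\nu_1=-\nu_2$ and $\eps_1=\eps_2$. Apart from this trivial cancellation between degenerate bosons and fermions, at least three masses must vary.

\subsection{Thermal boundary conditions}

Differentiate Eq.~(\ref{crit}) once with respect to each of $t_1,\dots,t_{D-1}$ and twice with respect to $t_D$, and then set all the $t_j$ equal. Using
\begin{equation}
\dot m_i\ddot\ell_i-\ddot m_i\dot\ell_i=\dot m_i^3\,\ell_{\eps_i}''(m_i)=\dot m_i^3\,\frac{z_i}{(1-z_i)^2}
\end{equation}
we find that every stationary trajectory obeys the sum rule
\begin{equation}
\label{sumrule}
\sum_i\nu_i\,\eps_i\;\frac{e^{-m_i}}{(1-\eps_ie^{-m_i})^2}\;\dot m_i^{\,D+1}=0
\end{equation}
Its analogue at weight two is the functional equation of the additive dilogarithm \cite{Unver}. As a check, on the trajectory (\ref{traj}) the three terms are $t^{-3}(1-t)^{-2}$, $t^{-2}(1-t)^{-3}$ and $-t^{-3}(1-t)^{-3}$, which add up to zero.

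The fraction in Eq.~(\ref{sumrule}) is positive, and $D+1$ is even. Under the thermal condition (\ref{thermal}) every term is non-negative, and therefore all $\dot m_i$ vanish. We conclude that {\em no polynomial vector model in odd $D\geq3$ has a stationary trajectory at non-zero temperature}. Any such trajectory needs a periodic fermion or an antiperiodic boson of varying mass. In particular, no choice of polynomial interactions can make the construction of \cite{PS} thermal.

It follows that {\em at each non-zero temperature the real solutions of the gap equations have only finitely many mass spectra} with $m_i^2\geq0$. To see this, recall that $\Li_n(x)$ is analytic near $[-1,1/2]$, and that near $m=0$ the function $\Li_n(e^{-m})$ is analytic up to a multiple of $m^{n-1}\ln m$. The set of solutions is thus definable in $\RR_{\rm an,exp}$, the real field with restricted analytic functions and the exponential. Every such set is a finite union of cells, each analytically isomorphic to an open cube or a point \cite{vdDM}. Two points of one cell are joined by an analytic arc, on which the masses are constant. Hence there are at most as many spectra as cells, {\it q.e.d.}

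The restriction to polynomial interactions cannot simply be dropped. One periodic scalar multiplet with $m=\sigma$ and $W=f_+(\sigma)$ has an exactly flat potential. Taylor polynomials of this $W$ give potentials which are flat to any prescribed finite order. This is why the proof in the Appendix relies on transcendence.

\section{Discussion and Outlook}
\label{sec5}

We have determined which curves of masses can be stationary trajectories of large-$N$ polynomial vector models in odd dimensions. They are the solutions of Eq.~(\ref{crit}), and in $D=3$ each of them occurs in a scale-invariant model. The simplest non-trivial one is the vacuum manifold of the bosonic theory (\ref{model}) on a twisted circle. There the factor $5/4=1+1/4$ arises from two critical $O(N)$ models, one of which winds the circle twice.

The sum rule (\ref{sumrule}) shows that the twist is indispensable. In thermal equilibrium the flat directions of these models can move condensates, as in \cite{Chai}, but they cannot move the masses of the large multiplets. Zero-temperature flat directions of the kind found in \cite{BMB,RSB} therefore cannot deform into thermal ones with varying masses, however the couplings are adjusted.

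Our results concern homogeneous saddle points at leading order, and we expect $1/N$ corrections to lift the line of vacua. Stability has been established for the model (\ref{model}), while the general construction only guarantees saddle points. We have not included dynamical gauge fields. Nor does the proof extend to even $D$, where the determinant is not a finite sum of polylogarithms, so it does not decide whether the factor $3/4$ of ${\cal N}=4$ SYM$_4$ has a similar origin. It does suggest that a search for such an explanation should include twisted boundary conditions from the start.

\appendix
\section{Derivation of the Polylogarithmic Criterion}

Here we prove that every stationary trajectory satisfies Eq.~(\ref{crit}). The use of invariant differential forms goes back to Ax \cite{Ax}, and its extension to non-commutative groups follows the idea of \cite{BCFN}. By analyticity it suffices to work on a small interval.

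Choose a complex disc around a point of the interval on which $\sigma(t)$ and the varying masses are holomorphic, with ${\rm Re}\,m_i>0$. Let $K$ be the field of meromorphic functions on the disc. A derivation is a $\CC$-linear map $\delta:K\to K$ obeying the Leibniz rule. One example is $\partial=\rmd/\rmd t$, but there are many others. Throughout this Appendix, forms are K\"ahler differentials of $K$ over $\CC$. A one-form $h\,\rmd h'$ takes the value $h\,\delta h'$ on $\delta$, and the usual exterior calculus applies. Note that $\rmd$ respects algebraic relations between functions, but need not respect transcendental ones.

We need one result of Ax, in the form given in \cite[Proposition 4]{Ros}. Let $e_1,\dots,e_n\in\CC$ be linearly independent over the rationals, let $Y_j\in K^*$ and $h\in K$. Then
\begin{equation}
\label{ax}
\rmd h+\sum_je_j\frac{\rmd Y_j}{Y_j}=0
\end{equation}
holds only if $h$ and all the $Y_j$ are algebraic over $\CC$, hence constant.

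\subsection*{Invariant forms}

For each varying mass and for $1\leq n\leq D$, define
\begin{equation}
\theta_i=\rmd m_i+\frac{\rmd z_i}{z_i}\,,\quad
\xi_{i,n}=\rmd\Li_n(z_i)-\Li_{n-1}(z_i)\frac{\rmd z_i}{z_i}\,,\quad
\eta_{i,n}=\sum_{j=0}^{n-1}\frac{m_i^j}{j!}\,\xi_{i,n-j}
\end{equation}
where $\Li_0(z)=z/(1-z)$. All these forms vanish on $\partial$. We have $\rmd\xi_{i,1}=0$ and $\rmd\xi_{i,n}=(\rmd z_i/z_i)\wedge\xi_{i,n-1}$, from which
\begin{equation}
\label{MC}
\rmd\theta_i=0\,,\qquad\rmd\eta_{i,1}=0\,,\qquad\rmd\eta_{i,n}=\theta_i\wedge\eta_{i,n-1}\quad(n\geq2)
\end{equation}
By Cartan's formula, $\theta_i$ and $\eta_{i,n}$ have zero Lie derivative along $\partial$. We call such forms invariant.

Suppose that an invariant form equals $\sum_jh_j\chi_j$, where the $\chi_j$ are invariant and linearly independent over $K$. The Lie derivative gives $\sum_j\dot h_j\chi_j=0$, so the $h_j$ are constants. Thus a set of invariant forms has the same rank over $K$ as over $\CC$.

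\subsection*{The gap equations}

Since $W$ and $Q_i$ are polynomials, the chain rule applies to them. Multiplying Eq.~(\ref{gap}) by $\rmd\sigma_r$ and summing over $r$ gives $\rmd W=\sum_i\nu_if'_{\eps_i}(m_i)\,\rmd m_i$. Multiplets with constant $Q_i$ drop out of this sum. On the other hand, $C$ is constant on the trajectory, so $\rmd W=\sum_i\nu_i\,\rmd f_{\eps_i}(m_i)$. Subtracting and using Eq.~(\ref{fLi}), we obtain
\begin{equation}
\sum_i\nu_i\sum_{j=0}^kc_j\,m_i^j\Big[\xi_{i,D-j}+\Li_{D-j-1}(z_i)\,\theta_i\Big]=0
\end{equation}
Because $c_0=1$, this says that
\begin{equation}
\label{rel}
\sum_i\nu_i\,\eta_{i,D}\ \mbox{ is a $K$-linear combination of the $\theta_i$ and the $\eta_{i,n}$ with $n<D$}
\end{equation}
This is the only place where the field theory enters.

\subsection*{Derivations with constant values}

Let ${\cal G}\subset K^*$ be the multiplicative group generated by the $z_i$, the $1-z_i$ and the non-zero constants. The quotient ${\cal G}/\CC^*$ is finitely generated and has no torsion. Choose a basis $y_J$ for it, and write
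\begin{equation}
z_i={\rm const}\cdot\prod_Jy_J^{\alpha_{iJ}}\,,\qquad1-z_i={\rm const}\cdot\prod_Jy_J^{\beta_{iJ}}
\end{equation}
The $y_J$ are holomorphic and do not vanish on the disc, so $\ln y_J\in K$. The forms $\vartheta_J=\rmd y_J/y_J-\rmd(\ln y_J)$ are closed and invariant, and
\begin{equation}
\theta_i=\sum_J\alpha_{iJ}\,\vartheta_J\,,\qquad\eta_{i,1}=\sum_J\beta_{iJ}\,\vartheta_J
\end{equation}
The $\vartheta_J$ are linearly independent over $\CC$. Indeed, given a relation among them, expand its coefficients with integer components in a rationally independent set $e_j$. The relation takes the form of Eq.~(\ref{ax}), where the $Y_j$ are monomials in the $y_J$. These monomials are then constant, so all their exponents vanish.

The $\vartheta_J$ are therefore independent over $K$ as well. Complete them, using some of the $\eta_{i,n}$, to a $K$-basis of the span of all our invariant forms. The remaining $\eta_{i,n}$ are combinations of the basis forms with constant coefficients. Finitely many independent forms can be given arbitrary values by a suitable derivation.

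For a homomorphism $v:{\cal G}\to\RR$, put $\alpha_i(v)=v(z_i)$ and $\beta_i(v)=v(1-z_i)$. Let $V$ be the space of those $v$ which vanish on constants. For $v\in V$, choose a derivation $\delta_v$ with $\vartheta_J(\delta_v)=v(y_J)$, on which the other basis forms vanish. Then all the $\eta_{i,n}(\delta_v)$ are constants, and
\begin{equation}
\theta_i(\delta_v)=\alpha_i(v)\,,\qquad\eta_{i,1}(\delta_v)=\beta_i(v)
\end{equation}

\subsection*{Commutators}

If a form $\chi$ takes constant values on $\delta$ and $\delta'$, then $\chi([\delta,\delta'])=-\rmd\chi(\delta,\delta')$. Suppose that all $\theta_i$ and $\eta_{i,n}$ do so. By Eq.~(\ref{MC}), $\theta_i$ and $\eta_{i,1}$ vanish on the commutator, while
\begin{equation}
\eta_{i,n}([\delta,\delta'])=\theta_i(\delta')\,\eta_{i,n-1}(\delta)-\theta_i(\delta)\,\eta_{i,n-1}(\delta')
\end{equation}
These values are again constant, so the formula can be iterated. Take $v_1,\dots,v_D\in V$ and form
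\begin{equation}
\delta=[\,\cdots[\,[\delta_{v_D},\delta_{v_{D-1}}],\delta_{v_{D-2}}],\dots,\delta_{v_1}]
\end{equation}
All $\theta_i$, and all $\eta_{i,n}$ with $n<D$, vanish on $\delta$. Eq.~(\ref{rel}) then gives $\sum_i\nu_i\eta_{i,D}(\delta)=0$. Explicitly, the multilinear function
\begin{equation}
\label{T}
T=\sum_i\nu_i\,\alpha_i(v_1)\cdots\alpha_i(v_{D-2})\Big[\alpha_i(v_{D-1})\beta_i(v_D)-\alpha_i(v_D)\beta_i(v_{D-1})\Big]
\end{equation}
vanishes when all its arguments lie in $V$.

\subsection*{Restoring the constants}

For real $t$, define the homomorphism $w_t(h)=-\ln|h(t)|$. Since $\alpha_i(w_t)=m_i(t)$ and $\beta_i(w_t)=\ell_i(t)$, Eq.~(\ref{crit}) is the statement that $T(w_{t_1},\dots,w_{t_D})=0$. Fix $w=w_{t_0}$. All the $w_t$ lie in $w+V$, so it remains to show that $T$ vanishes on $V\oplus\RR w$. We use the standard fact that the tame symbol of $z$ and $1-z$ is trivial.

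Let $X$ be a normal projective variety whose function field is generated over $\CC$ by the $z_i$. The order of vanishing along a prime divisor $E\subset X$ defines an element $v_E\in V$. These elements span $V$, because a rational function on $X$ without zeros or poles is constant. Choose a generic point $P\in E$ and a local equation $\varpi$ for $E$. Writing $h=\varpi^{v_E(h)}h_E$, define $w_E(h)=-\ln|h_E(P)|$, so that $w_E\in w+V$. For every $i$ we have
\begin{equation}
\label{tame}
\alpha_i(v_E)\,\beta_i(w_E)-\alpha_i(w_E)\,\beta_i(v_E)=0
\end{equation}
Indeed, if $z_i$ vanishes on $E$, both values of $\beta_i$ are zero. If $1-z_i$ vanishes on $E$, both values of $\alpha_i$ are zero. If $z_i$ has a pole, then $\alpha_i=\beta_i$ on both arguments. In the remaining case $\alpha_i(v_E)=\beta_i(v_E)=0$.

Now let each argument of $T$ be either $w$ or an element of $V$. We use induction on the number of arguments equal to $w$, starting from zero.
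\begin{enumerate}
\item If both of the last two arguments are $w$, then $T=0$ by antisymmetry.
\item If exactly one of them is $w$, we may take the other to be some $v_E$. By the induction hypothesis we may replace this $w$ by $w_E$, and Eq.~(\ref{tame}) gives $T=0$.
\item If neither is $w$, we use the symmetry in the first $D-2$ arguments to take $v_{D-2}=w$. The sum of $T$ over cyclic permutations of its last three arguments vanishes identically. The other two terms of that sum fall under the second case, so again $T=0$.
\end{enumerate}
This completes the induction and establishes Eq.~(\ref{crit}), {\it q.e.d.}

\begin{thebibliography}{99}
\bibitem{GLS} Y.~Guo, Z.~Li and T.~Shen, {\em Thermal Polyakov bootstrap}, arXiv:2609.28627.
\bibitem{GKP} S.~S.~Gubser, I.~R.~Klebanov and A.~W.~Peet, {\em Entropy and temperature of black 3-branes}, Phys. Rev. D {\bf 54} (1996) 3915.
\bibitem{Sachdev} S.~Sachdev, {\em Polylogarithm identities in a conformal field theory in three dimensions}, Phys. Lett. B {\bf 309} (1993) 285, hep-th/9305131.
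\bibitem{PS} A.~C.~Petkou and G.~Siopsis, {\em Stationary RG flow and thermodynamics of conformal field theories}, preprint UTHET-99-0501 (1999).
\bibitem{Rom} P.~Romatschke, {\em Finite temperature CFT results for all couplings: $O(N)$ model in 2+1 dimensions}, arXiv:1904.09995.
\bibitem{DR} O.~DeWolfe and P.~Romatschke, {\em Strong coupling universality at large $N$ for pure CFT thermodynamics in 2+1 dimensions}, arXiv:1905.06355.
\bibitem{Petkou} A.~C.~Petkou, {\em Thermal one-point functions and single-valued polylogarithms}, arXiv:2105.03530.
\bibitem{DPW} O.~Diatlyk, F.~K.~Popov and Y.~Wang, {\em Beyond $N=\infty$ in large $N$ conformal vector models at finite temperature}, arXiv:2309.02347.
\bibitem{BMB} W.~A.~Bardeen, M.~Moshe and M.~Bander, {\em Spontaneous breaking of scale invariance and the ultraviolet fixed point in $O(N)$-symmetric $\phi^6_3$ theory}, Phys. Rev. Lett. {\bf 52} (1984) 1188.
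\bibitem{RSB} E.~Rabinovici, B.~Saering and W.~A.~Bardeen, {\em Critical surfaces and flat directions in a finite theory}, Phys. Rev. D {\bf 36} (1987) 562.
\bibitem{Chai} N.~Chai, S.~Chaudhuri, C.~Choi, Z.~Komargodski, E.~Rabinovici and M.~Smolkin, {\em Thermal order in conformal theories}, arXiv:2005.03676.
\bibitem{KP} Z.~Komargodski and F.~K.~Popov, {\em Temperature-resistant order in 2+1 dimensions}, arXiv:2412.09459.
\bibitem{SY} M.~Smolkin and L.~Yung, {\em Thermal order in the biconical model}, arXiv:2608.02720.
\bibitem{MZJ} M.~Moshe and J.~Zinn-Justin, {\em Quantum field theory in the large $N$ limit: a review}, Phys. Rept. {\bf 385} (2003) 69.
\bibitem{Lewin} L.~Lewin, {\em Polylogarithms and Associated Functions}, North-Holland (1981).
\bibitem{Zagier} D.~Zagier, {\em Polylogarithms, Dedekind zeta functions, and the algebraic $K$-theory of fields}, in {\em Arithmetic Algebraic Geometry}, Progr. Math. {\bf 89} (1991) 391.
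\bibitem{Gangl} H.~Gangl, {\em Functional equations for higher logarithms}, Selecta Math. {\bf 9} (2003) 361, math/0207222.
\bibitem{Unver} S.~\"Unver, {\em On the additive dilogarithm}, Algebra Number Theory {\bf 3} (2009) 1.
\bibitem{vdDM} L.~van den Dries and C.~Miller, {\em On the real exponential field with restricted analytic functions}, Israel J. Math. {\bf 85} (1994) 19.
\bibitem{Ax} J.~Ax, {\em On Schanuel's conjectures}, Ann. Math. {\bf 93} (1971) 252.
\bibitem{BCFN} D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag and J.~Nagloo, {\em A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.
\bibitem{Ros} M.~Rosenlicht, {\em On Liouville's theory of elementary functions}, Pacific J. Math. {\bf 65} (1976) 485.
\end{thebibliography}

\end{document}
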